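\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\sect}[1]{\bigskip\centerline{\sc #1}\medskip\noindent}
\newcommand{\state}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\centerline{\bf COHOMOLOGY OF THE DEFORMATION $U'_q({\rm so}_n)$}
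\centerline{\bf AND OF QUANTUM SYMMETRIC PAIRS}
\centerline{\bf FOR $q$ A ROOT OF UNITY}
\vskip 20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the cohomology ring of the small $\imath$quantum group
$u^\imath$ of an arbitrary symmetric pair $(\g,\kk)$ at a root of unity
of odd order $\ell$ prime to the root lengths. Let $h$ be the Coxeter
number of $\g$. If $\ell\ge 2h-1$, the odd cohomology vanishes and the
even cohomology is the ring of functions on the nilpotent cone of $\kk$.
For split pairs $\ell\ge h-1$ suffices. In particular, the result holds
for the nonstandard deformation $U'_q({\rm so}_n)$ whenever $\ell$
exceeds the Coxeter number of ${\rm so}_n$. This extends the theorem of
Ginzburg and Kumar from quantum groups to all quantum symmetric pairs
and answers a question of Song and Zhang. With no lower bound on $\ell$,
and for every character of the Frobenius center, we also prove that
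extension groups are finitely generated and that support varieties
consist of nilpotent elements.
\end{abstract}

\sect{1. Introduction}
Quantization of symmetric spaces leads to subalgebras of the
Drinfeld--Jimbo algebras which are not Hopf subalgebras. A basic example
is the algebra $U'_q({\rm so}_n)$ of Gavrilik and Klimyk [1], which
Noumi [2] realized as a coideal in $U_q({\rm sl}_n)$. Letzter [3] (see
also [4]) attached such a coideal subalgebra to every involution $\theta$
of a complex semisimple Lie algebra $\g$. It deforms the enveloping
algebra of the fixed point subalgebra $\kk$ and is now called an
$\imath$quantum group.

Iorgov and Klimyk [5] studied $U'_q({\rm so}_n)$ at roots of unity. They
proved that its irreducible representations are finite dimensional and
constructed the generic ones. They also found several degenerate
families and observed that the degenerate case is hard to control.
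Recently Song and Zhang [6] carried the theory of De Concini, Kac and
Procesi [7--9] over to all $\imath$quantum groups $A$ at roots of unity
of odd order $\ell$. They found a central subalgebra $Z^\imath$, the
Frobenius center, over which $A$ is free of rank $\ell^{\dim\kk}$. Thus
each irreducible representation factors through a finite dimensional
quotient $A_\chi$, where $\chi$ is a character of $Z^\imath$. For special
$\chi$ this quotient is not semisimple, and its representation theory
depends on the extension groups between irreducible representations. The
quotient which contains the trivial representation is the small
$\imath$quantum group $u^\imath$.

For the Drinfeld--Jimbo algebras the central result on extension groups
is due to Ginzburg and Kumar [10]. For $\ell>h$ the cohomology ring of
the small quantum group is the ring of functions on the nilpotent cone
of $\g$. The earlier theorem for restricted Lie algebras is in [11, 12],
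and small values of $\ell$ are treated in [13]. The theorem of Ginzburg
and Kumar underlies the geometric description of representations in
[14]. Song and Zhang ask for its analogue for $u^\imath$ in [6, \S1.8].
The proof in [10] starts from a Borel subalgebra and induces to the flag
variety. The algebra $A$ has no natural triangular decomposition, so this
method is not available. Since $u^\imath$ is only a coideal, even the
commutativity of its cohomology ring is not automatic.

In this paper we prove that
$$
H^{\rm odd}(u^\imath,\C)=0,\qquad
H^{2\bullet}(u^\imath,\C)\cong\C[\Nil(\kk)],
$$
where $\Nil(\kk)$ is the nilpotent cone of $\kk$. This holds for every
symmetric pair if $\ell\ge2h-1$, and for split pairs if $\ell\ge h-1$
(Theorem 6). For $U'_q({\rm so}_n)$ the condition on $\ell$ is the one
that Ginzburg and Kumar need for $U_q({\rm so}_n)$ (Theorem 7). We also
prove finite generation and nilpotence of supports for all the algebras
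$A_\chi$ (Theorem 4). Even orders are not treated. For nonsplit pairs our
bound is not the best possible, as the case $\theta={\rm id}$ shows.

The proof has three parts. We first obtain nilpotence of supports from
the coideal structure, using cohomology operators in the manner of
[15--17]. We then let $\kk$ act on cohomology by the derivations of
[7, 8], and show that $[\kk,\kk]$ acts trivially on the composition
factors of $H^*(A,\C)$. A comparison of this kind with the cohomology of
the unrestricted algebra was used for Lie algebras by Friedlander and
Parshall [11]. Here the Cartan part of $A$ may be trivial, and we replace
it by a degeneration of $A$ along a single generator. Finally, these two
facts and the inequality ${\rm gl.dim}\,A\le\dim\kk$ determine the
cohomology ring.

\sect{2. The algebras and their Frobenius centers}
Let $\ft$ be a Cartan subalgebra of $\g$. We write $\Phi\supset\Phi^+$
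for the roots, $\alpha_i$ ($i\in I$) for the simple roots, $e_i,f_i$ for
the Chevalley generators and $P$ for the weight lattice. Put
$(\alpha_i,\alpha_i)=2d_i$ with $d_i\in\{1,2,3\}$. Let $h$ be the largest
Coxeter number of a simple factor of $\g$. For every root $\alpha$ we have
$$
\tfrac12\sum_{\beta\in\Phi^+}|\langle\beta,\alpha^\vee\rangle|\le h-1,
\eqno(1)
$$
because the left side is the height of the dominant conjugate of
$\alpha^\vee$.

Let $\theta$ have the Satake diagram $(I=I_\circ\cup I_\bullet,\tau)$. Let
$\Phi_\bullet$ be the root system of $I_\bullet$ and $w_\bullet$ its
longest Weyl group element. Then $\theta=-w_\bullet\tau$ on $P$, and
$-\theta$ permutes $\Phi^+\setminus\Phi_\bullet$. The Lie algebra $\kk$ is
reductive in $\g$, and
$$
\dim\kk=|\Phi^+|+|\Phi^+_\bullet|+\dim\ft^\theta .
$$
It is generated by $\ft^\theta$, the elements $e_j,f_j$ with
$j\in I_\bullet$, and the elements $b_i=f_i+\theta(f_i)$ with
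$i\in I_\circ$ (see [4, \S2]). We call a node $i\in I_\circ$ {\it real} if
$\tau i=i$ and $i$ is not joined to $I_\bullet$. The pair is {\it split}
if all nodes are real.

Throughout, $\ell>1$ is odd and prime to all $d_i$, and $q$ is a primitive
$\ell$-th root of unity. Put $\cO=\C[[\hbar]]$ and
$\mathbb F=\C((\hbar))$. Let $\cU$ be the De Concini--Kac form over $\cO$
of the Drinfeld--Jimbo algebra with parameter $qe^\hbar$. Its generators
are $E_i,F_i$ and $K_\mu$ ($\mu\in P$). We put $K_i=K_{\alpha_i}$ and use
the coproduct
$$
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
$$
The counit is $\varepsilon$, and $U=\cU/\hbar\cU$. If $z\in U$ is central
and $\tilde z\in\cU$ is a lift of $z$, then
$$
D_z=\hbar^{-1}{\rm ad}\,\tilde z\pmod\hbar \eqno(2)
$$
is a derivation of $U$ with $\varepsilon D_z=0$. A change of the lift
changes $D_z$ by an inner derivation. The formula $\{z,z'\}=D_z(z')$
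defines a Poisson bracket on the center.

An algebra is called {\it $q$-commutative} if it has generators $x_a$,
some of them invertible, which commute up to powers of $q$ and whose
ordered monomials form a basis.

\state{Theorem 1 {\rm([7--9])}.}{{\rm(a)} The algebra $U$ has a
Poincar\'e--Birkhoff--Witt basis in the root vectors $E_\beta,F_\beta$ and
the elements $K_\mu$. It has a filtration, with $K_\mu$ in degree zero,
whose graded algebra is $q$-commutative in these generators.

{\rm(b)} The elements $E_\beta^\ell,F_\beta^\ell,K_\mu^\ell$ generate a
central Hopf and Poisson subalgebra $Z$, over which $U$ is free. Its
spectrum is the dual Poisson--Lie group $G^*$. If
$\n=Z\cap\ker\varepsilon$, then the Lie algebra $\n/\n^2$ is $\g$. The
classes of $E^\ell_\beta$ and $F^\ell_\beta$ are root vectors, and the
class of $K^\ell_\mu-1$ is a nonzero multiple of the element of $\ft$
corresponding to $\mu$.}

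The $\imath$quantum group $U^\imath\subset\mathbb F\otimes\cU$ is generated
over $\mathbb F$ by $K_\mu$ ($\mu\in P^\theta$), by $E_j,F_j$
($j\in I_\bullet$), and by
$$
B_i=F_i+c_i\,T_{w_\bullet}(E_{\tau i})K_i^{-1},\qquad i\in I_\circ .
$$
Here $T_{w_\bullet}$ is Lusztig's automorphism and the $c_i\in\cO^\times$
are the constants fixed in [6, \S2.2]. The algebra $U^\imath$ is a right
coideal. We put
$$
\cA=U^\imath\cap\cU,\qquad A=\cA/\hbar\cA\subset U .
$$

For $J\subset I_\circ$ we grade $\cU$ by giving $F_j$ and $E_j$ the degrees
$1$ and $-1$ for $j\in J$, and all other generators degree $0$. This is
the {\it $J$-degree}. The highest component of an element is its
{\it $J$-top}. For $J=I_\circ$ we say simply {\it degree} and {\it leading
term}. Let $\cP\subset\cU$ be the subalgebra generated by the $F_\beta$
with $\beta\in\Phi^+$, the $E_\beta$ with $\beta\in\Phi^+_\bullet$, and the
$K_\mu$ with $\mu\in P^\theta$. It is spanned by a part of a
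Poincar\'e--Birkhoff--Witt basis. The next theorem is taken from
[6, \S\S1.3, 2.2--2.4] and rests in part on [18, 19].

\state{Theorem 2.}{{\rm(a)} The algebra $\cA$ has an $\cO$-basis whose
leading terms form an $\cO$-basis of $\cP$.

{\rm(b)} The algebra $A$ contains a Poisson subalgebra $Z^\imath$ of $Z$
which is a right coideal, and $A$ is free over $Z^\imath$ of rank
$\ell^{\dim\kk}$. The spectrum of $Z^\imath$ is a homogeneous space of
$G^*$. If $\m=Z^\imath\cap\n$, then $\m/\m^2$ is the subalgebra $\kk$ of
$\g=\n/\n^2$.

{\rm(c)} The algebra $Z^\imath$ contains $K^\ell_\mu$ for
$\mu\in P^\theta$. For each real node $i$ it contains an element
$z_i=F_i^\ell+c_i'E_i^\ell K_i^{-\ell}$ with $c_i'\in\C^\times$.}

For a character $\chi$ of $Z^\imath$ with kernel $\m_\chi$ we put
$A_\chi=A/\m_\chi A$. The small quantum group and the small
$\imath$quantum group are
$$
u=U/\n U,\qquad u^\imath=A/\m A .
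$$

By Theorems 1(a) and 2(a), passing twice to the associated graded algebra
turns $A$ into a $q$-commutative algebra with the $\dim\kk$ generators
$$
F_\beta\ \ (\beta\in\Phi^+),\qquad E_\beta\ \ (\beta\in\Phi^+_\bullet),
\qquad K_\mu\ \ (\mu\hbox{ in a basis of }P^\theta). \eqno(3)
$$
Hence $A$ is Noetherian and
$$
{\rm gl.dim}\,A\le\dim\kk . \eqno(4)
$$
The generators of $U^\imath$ are homogeneous for weights restricted to
$P^\theta$, so $A$ is graded by these restrictions. Both filtrations
respect this grading. The Koszul complex of the $q$-commutative algebra
therefore shows that the homology $H_*(A,\C)$ is, as a weight graded
space, a subquotient of the exterior algebra on the generators (3).

\sect{3. The isomorphism $\gr_J\cA\cong\cA_L\otimes\cR$}
In this section we fix a real node $i$, so that
$B_i=F_i+c_iE_iK_i^{-1}$. We degenerate $\cA$ without degenerating
$B_i$. Put $L=I_\bullet\cup\{i\}$ and $J=I\setminus L$. Let
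$\cU_L\subset\cU$ be the Levi subalgebra of $L$, containing all $K_\mu$.
Let $\cA_L\subset\cA\cap\cU_L$ be generated by $B_i$, by the $E_\beta,
F_\beta$ with $\beta\in\Phi_\bullet^+$, and by the $K_\mu$ with
$\mu\in P^\theta$. Since $i$ is real, $B_i$ is central in $\cA_L$.
Moreover $\cA_L$ is a right coideal of $\cU_L$ and a direct summand of it
as an $\cO$-module.

We use the right adjoint action $x\triangleleft a=\sum S(a')xa''$, where
$S$ is the antipode and $\Delta(a)=\sum a'\otimes a''$. It satisfies
$$
xa=\sum a'\,(x\triangleleft a''). \eqno(5)
$$
Let $\cR$ be the intersection of $\cU$ with the $\mathbb F$-algebra
generated by the elements $F_j\triangleleft a$, where $j\in J$ and
$a\in\cU_L$. This is the quantum nilradical of the parabolic subalgebra of
$L$, and its properties are standard (see [9], [20] and [13, Ch.~2]):

\smallskip\noindent
-- it is stable under $\triangleleft\,\cU_L$;

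\noindent
-- it has a Poincar\'e--Birkhoff--Witt basis in root vectors of weights
$-\beta$, where $\beta\in\Phi^+$ is not a root of $L$, and a filtration of
$R=\cR/\hbar\cR$ makes these vectors $q$-commute;

\noindent
-- multiplication identifies $\cU_L\otimes\cR$ with the parabolic
subalgebra of $\cU$, which is a direct summand of $\cU$ as an
$\cO$-module.
\smallskip

The $J$-degree defines a filtration of $\cA$. Its graded algebra
$\gr_J\cA$ is the span in $\cU$ of the $J$-tops of the elements of $\cA$.

\state{Theorem 3.}{We have $\gr_J\cA=\cA_L\cR\cong\cA_L\otimes\cR$.}

\pf By (5) the space $\cA_L\cR$ is a subalgebra. It contains the $J$-tops
of the generators of $U^\imath$: the $J$-top of $B_j$ is $F_j$ for
$j\in J$, and the other generators lie in $\cA_L$.

Choose monomials in these generators whose leading terms form a basis of
$\mathbb F\otimes\cP$. By Theorem 2(a) they form a basis of $U^\imath$. The
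$J$-top of such a monomial is the product of the $J$-tops of its factors.
It therefore lies in $\cA_L\cR$ and has the same leading term as the
monomial. So these $J$-tops are linearly independent, and the $J$-top of
any element of $U^\imath$ is a linear combination of them. Since
$\cA_L\cR$ is a direct summand of $\cU$, we get
$\gr_J\cA\subset\cA_L\cR$.

Conversely, let $y\in\cA_L\cR$ be $J$-homogeneous, of $J$-degree $e$ and
of degree $k\ge0$. We prove by induction on $k$ that $y$ is the $J$-top of
an element of $\cA$ of degree $k$. The leading term of $y$ lies in $\cP$.
By Theorem 2(a) there is $b\in\cA$ such that $b-y$ has degree less than
$k$. Suppose that $b$ has $J$-degree greater than $e$. Then its $J$-top
lies in $\cA_L\cR$ and has degree less than $k$. By induction we can
remove it by subtracting an element of $\cA$ of degree less than $k$.
After finitely many such steps $b$ has $J$-degree $e$. The difference
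between its $J$-top and $y$ again lies in $\cA_L\cR$ and has degree less
than $k$, so it can be removed in the same way.\done

In particular, $A$ has a filtration by nonnegative integers with graded
algebra $A_L\otimes R$, where $A_L=\cA_L/\hbar\cA_L$.

Let $\cU_i\subset\cU$ be generated by $E_i,F_i,K_i^{\pm1}$, and let
$\cU_i^{\rm res}$ be obtained from it by adjoining $E_i^\ell/\hbar$ and
$F_i^\ell/\hbar$. The $q$-factorial of $\ell$ is $\hbar$ times a unit, so
$\cU_i^{\rm res}$ is Lusztig's divided power form of
$U_q({\rm sl}_2)$ over $\cO$.

\state{Lemma 1.}{{\rm(a)} There is a polynomial $p$ over $\C$ with
$p(0)=0$ such that $\tilde z_i=p(B_i)$ is a lift of $z_i$. The element
$\zeta=\tilde z_i/\hbar$ belongs to $\cU_i^{\rm res}$.

{\rm(b)} The adjoint action of $\cU_i^{\rm res}$ preserves $\cR$.

{\rm(c)} Let $M$ be a finite dimensional weight module over
$\cU_i^{\rm res}/\hbar\cU_i^{\rm res}$ whose weights have absolute value
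less than $\ell$. Then $\zeta$ acts nilpotently on the generalized kernel
of $B_i$ in $M$.}

\pf (a) Put $U_i=\cU_i/\hbar\cU_i$. No nonzero multiple of $\alpha_i$ lies
in $P^\theta$. So by Theorem 2(a) the leading term of a nonzero element of
$A\cap U_i$ is a multiple of a power of $F_i$. By induction on the degree,
$A\cap U_i=\C[B_i]$. Hence $z_i=p(B_i)$ in $A$, and
$p(0)=\varepsilon(z_i)=0$. In $\cU_i$ the element $p(B_i)$ is congruent to
$F_i^\ell+c_i'E_i^\ell K_i^{-\ell}$ modulo $\hbar\cU_i$. This gives the
second assertion.

(b) Since $Z$ is a central Hopf subalgebra, $x\triangleleft z=
\varepsilon(z)x$ for $x\in U$ and $z\in Z$. Hence $E_i^\ell$ and $F_i^\ell$
map $\cR$ into $\cR\cap\hbar\cU=\hbar\cR$.

(c) The composition factors of $M$ are reductions of Weyl modules $W$ over
$\cO$ with highest weights $k<\ell$. The eigenvalues of $B_i$ on $W$ are
$\kappa[k']$ with $k'=k,k-2,\dots,-k$. Here $\kappa\in\cO^\times$, and
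$[k']$ is the $q$-number for the parameter $(qe^\hbar)^{d_i}$ (see [21]).
For $0<|k'|<\ell$ this number is a unit. So the generalized kernel of
$B_i$ in $W/\hbar W$ is the reduction of the kernel of $B_i$ in $W$. On
the latter $p(B_i)=0$, and hence $\zeta=0$.\done

\sect{4. Finite generation of extension groups}
We recall the cohomology operators of a deformation. Let $Q$ be an algebra
which is free of finite rank over a central subalgebra $C$, the ring of
functions on a smooth affine variety. Let $\mathfrak p\subset C$ be a
maximal ideal, and put $\bar Q=Q/\mathfrak pQ$ and
$V=\mathfrak p/\mathfrak p^2$. The square zero extension
$Q/\mathfrak p^2Q$ of $\bar Q$ defines a linear map from $V^*$ to the
Hochschild cohomology group $HH^2(\bar Q)$. For every $\bar Q$-module $M$
we obtain a homomorphism of graded algebras with central image
$$
\C[V]\longrightarrow\Ext^*_{\bar Q}(M,M),\qquad\deg V^*=2. \eqno(6)
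$$
The zero set $\cV(M)\subset V$ of its kernel is the {\it support variety}
of $M$. We use three standard facts. For the first two see [15--17], and
for the third see [10, \S5].

\smallskip\noindent
(i) The map (6) is natural with respect to homomorphisms and derivations
of the triple $(Q,C,\mathfrak p)$.

\noindent
(ii) (Gulliksen's theorem.) Let $M,M'$ be finite dimensional
$\bar Q$-modules. If $\Ext_Q^*(M,M')$ is finite dimensional, then
$\Ext^*_{\bar Q}(M,M')$ is a finitely generated $\C[V]$-module.

\noindent
(iii) If $\bar Q$ is augmented, there is a natural multiplicative spectral
sequence
$$
E_2^{a,p}=H^a(\bar Q,\C)\otimes\Lambda^pV^*\ \Longrightarrow\
H^{a+p}(Q,\C). \eqno(7)
$$
Its differential $d_2$ is the Koszul differential of the $\C[V]$-module
$H^*(\bar Q,\C)$.
\smallskip

Let $\chi$ be a character of $Z^\imath$ and put
$V_\chi=\m_\chi/\m_\chi^2$. The map $(\chi\otimes{\rm id})\Delta$ sends
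$\m_\chi$ into $\n$ and induces a linear map $j_\chi:V_\chi\to\g$. It is
the transpose of the differential of the orbit map of $G^*$ at $\chi$, so
it is injective. For $\chi=\varepsilon$ it is the inclusion of $\kk$ in
$\g$. Let $\mathfrak c_\chi\subset V_\chi$ be the kernel of the Poisson
form at $\chi$, that is, the conormal space to the symplectic leaf.

\state{Theorem 4.}{Let $\chi$ be any character of $Z^\imath$, and let
$M,M'$ be finite dimensional $A_\chi$-modules. Then
$\Ext^*_{A_\chi}(M,M')$ is a finitely generated $\C[V_\chi]$-module. The
support variety $\cV(M)$ lies in $\mathfrak c_\chi$, and $j_\chi$ maps it
into the nilpotent cone of $\g$.}

\pf Finite generation follows from (4) and (ii).

Let $z\in Z^\imath$, and choose its lift in $\cA$, so that $D_z$ preserves
$A$. Define $v_z\in V_\chi^*$ by $v_z(z')=\chi(\{z,z'\})$. Choose a linear
section $\sigma:A_\chi\to A$. The Hochschild class of $v_z$ is represented
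by the cocycle
$$
(a,b)\mapsto D_z\bigl(\sigma(a)\sigma(b)-\sigma(ab)\bigr)
\pmod{\m_\chi A}.
$$
This is the coboundary of $D_z\sigma$. So every $v_z$ vanishes on
$\cV(M)$, which means that $\cV(M)\subset\mathfrak c_\chi$.

Next let $\cV\subset\g$ be the support variety of the trivial $u$-module.
We show that it consists of nilpotent elements. The derivations $D_z$ with
$z\in\n$ preserve $Z$ and $\n$, and they act on $\n/\n^2=\g$ by the
adjoint action. By (i), $\cV$ is a closed cone stable under the adjoint
group. Let $U'$ be the quotient of $U$ by the relations $K_\mu^\ell=1$. By
Theorem 1(a), its graded algebra is the smash product of a $q$-commutative
polynomial algebra with the finite group $P/\ell P$. So $H^*(U',\C)$ is
finite dimensional. Apply (ii) to $U'$ and its central polynomial
subalgebra generated by the $E_\beta^\ell,F_\beta^\ell$. We find that
$H^*(u,\C)$ is finite over $\C[\g/\ft]$. Hence the projection
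$\cV\to\g/\ft$ is finite, and $\cV\cap\ft=\{0\}$. If $x\in\cV$, the closure
of the orbit of $x$ contains the semisimple part of $x$, and this part is
conjugate to an element of $\ft$. So $x$ is nilpotent.

Finally, $\Delta$ induces a homomorphism $A_\chi\to A_\chi\otimes u$, and
the pullback of the module $M\otimes\C$ is $M$. Consider the algebra
homomorphism
$$
H^*(u,\C)\longrightarrow\Ext^*_{A_\chi\otimes u}(M\otimes\C,M\otimes\C)
\longrightarrow\Ext^*_{A_\chi}(M,M),
$$
where the first map is $y\mapsto1_M\otimes y$. Apply (i) to
$\Delta:A\to A\otimes U$. It shows that this homomorphism sends the
operator of $f\in\C[\g]$ to the operator of $f\circ j_\chi$. Therefore
$j_\chi(\cV(M))\subset\cV$.\done

\sect{5. The action of $\kk$ on cohomology}
From now on we write
$$
H=H^*(u^\imath,\C),\qquad X=H^*(A,\C),\qquad\s=[\kk,\kk].
$$
We consider the spectral sequence (7) for $Q=A$ and $\mathfrak p=\m$. Here
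$V=\kk$, and the limit term $E_\infty$ is the graded space of a filtration
of $X$.

Let $D$ be a derivation of $A$ which preserves $Z^\imath$ and satisfies
$\varepsilon D=0$. By naturality $D$ acts on the spectral sequence and on
$X$. Its action on $E_2$, and hence on every later term, depends only on
the maps it induces on $u^\imath$ and on $\m/\m^2$.

Take $D=D_z$ with $z\in\m$. Inner derivations act trivially on $H$ and on
$Z^\imath$. Modulo them, (2) gives
$$
[D_z,D_{z'}]=D_{\{z,z'\}},\qquad D_{zz'}=zD_{z'}+z'D_z .
$$
The second formula shows that elements of $\m^2$ act by zero on $E_2$. So
the Lie algebra $\kk=\m/\m^2$ acts on all terms of the spectral sequence
and commutes with the differentials. The map $\C[\kk]\to H$ is equivariant
for the adjoint action on $\kk$.

\state{Theorem 5.}{Suppose that $\ell\ge2h-1$, or that the pair is split
and $\ell\ge h-1$. Then $\s$ acts trivially on $E_\infty$.}

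\pf We use the following remark twice. If finitely many real numbers have
sum zero, then the absolute value of any partial sum is at most half the
sum of their absolute values.

\smallskip
{\sl Step 1: Cartan elements.} This step is empty for a split pair, so we
may assume $\ell\ge2h-1$. Let $\mu$ be one of the following elements of
$P^\theta$:
$$
\alpha_j\quad(j\in I_\bullet),\qquad\quad
\alpha_i-\alpha_{\tau i}\quad(i\in I_\circ\hbox{ not joined to }
I_\bullet,\ \tau i\ne i).
$$
Let $\mu^\vee\in\ft^\theta$ be $\alpha_j^\vee$ or
$\alpha_i^\vee-\alpha_{\tau i}^\vee$, respectively. We claim that
$\mu^\vee$ acts by zero on $E_\infty$.

Let $\delta$ be the derivation of $A$ which multiplies an element of weight
$\lambda$ by $(\mu,\lambda)$. For $z=K^\ell_\mu-1$ we have
$D_z=\ell K_\mu^\ell\delta$. So $D_z$ and $\ell\delta$ agree on $u^\imath$
and on $\m/\m^2$. It is therefore enough to prove that
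$\langle\lambda,\mu^\vee\rangle=0$ for every weight $\lambda$ of the dual
space $H_*(A,\C)$ of $X$.

Conjugation by $K_\mu$ is inner, so it acts trivially on homology. Thus
$q^{(\mu,\lambda)}=1$, and $\ell$ divides
$\langle\lambda,\mu^\vee\rangle$. On the other hand, $\lambda$ is the sum
of the weights of a subset of the generators (3). The values of $\mu^\vee$
on all these weights have sum zero. Indeed, the contributions of $E_\beta$
and $F_\beta$ cancel for $\beta\in\Phi_\bullet^+$, while $-\theta$ permutes
$\Phi^+\setminus\Phi_\bullet$ and sends $\mu^\vee$ to $-\mu^\vee$. Hence
$$
|\langle\lambda,\mu^\vee\rangle|\le
\tfrac12\sum_{\beta\in\Phi^+}|\langle\beta,\mu^\vee\rangle|+
\tfrac12\sum_{\beta\in\Phi_\bullet^+}|\langle\beta,\mu^\vee\rangle| .
$$
For $\mu=\alpha_j$ each of the two terms is at most $h-1$ by (1). For
$\mu=\alpha_i-\alpha_{\tau i}$ the first is at most $2h-2$ and the second
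is zero. So $|\langle\lambda,\mu^\vee\rangle|<\ell$, and the claim follows.

\smallskip
{\sl Step 2: real nodes.} Let $i$ be a real node. The class of $z_i$ in
$\kk$ is a nonzero element of $\C e_i+\C f_i$, hence a multiple of $b_i$.
We claim that $b_i$ acts nilpotently on $E_\infty$. It suffices to prove
that $D=\hbar^{-1}{\rm ad}\,\tilde z_i$ acts nilpotently on the finite
dimensional space $H_*(A,\C)$. Here $\tilde z_i=p(B_i)$, and we use the
notation of Section 3.

The element $\tilde z_i$ is homogeneous of $J$-degree zero, so $D$
preserves the filtration by $J$-degree. By Theorem 3 and the spectral
sequence of the filtered bar complex, we may replace $A$ by
$$
G=A_L\otimes R=A_L\oplus G_+ .
$$
Here $G_+$ is the part of positive $J$-degree. The derivation $D$ is zero
on $A_L$, because $B_i$ is central in $\cA_L$.

The algebra $G$ is free as a left $A_L$-module. So
$\C\otimes^{\bf L}_GA_L$ is represented by the relative bar complex with
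terms
$$
Y_k=\C\otimes_{A_L}G_+\otimes_{A_L}\cdots\otimes_{A_L}G_+
\qquad(k\hbox{ factors }G_+).
$$
By (5) we have $Y_k=R_+^{\otimes k}$, where $R_+$ is the augmentation
ideal of $R$. Under this identification $A_L$ acts on the right by the
tensor power of the adjoint action, and the differential is the bar
differential of $R$. We get a $D$-equivariant spectral sequence
$$
\Tor^{A_L}_a\bigl(H_k(R,\C),\C\bigr)\ \Longrightarrow\ H_{a+k}(G,\C).
\eqno(8)
$$

To compute $D$ on $Y_k$, form the same complex over $\cO$. The sum of the
commutators of $\tilde z_i$ with the $k$ factors telescopes, since the
tensor products are taken over $\cA_L$. What remains is left
multiplication by $\tilde z_i$ minus right multiplication by $\tilde z_i$.
The left multiplication is zero, as $\varepsilon(\tilde z_i)=0$. Hence $D$
acts on $Y_k=R_+^{\otimes k}$ as $-\zeta$. By Lemma 1(b), $Y_\bullet$ is a
complex of $\cU_i^{\rm res}$-modules. So $D$ acts on the
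$\cU_i^{\rm res}$-module $H_k(R,\C)$ as $-\zeta$ too.

By the Koszul complex, $H_*(R,\C)$ is finite dimensional, and its weights
are, up to sign, sums of distinct positive roots which are not roots of
$L$. The set of these roots is stable under the reflection $s_i$. So the
values of $\alpha_i^\vee$ on it have sum zero. The root $\alpha_i$ is not
in this set, and it contributes $1$ to the left side of (1). Therefore the
weights of $H_k(R,\C)$ as an ${\rm sl}_2$-module have absolute value at
most $h-2$, which is less than $\ell$.

The element $B_i$ is central in $A_L$ and acts by zero on $\C$. So only its
generalized kernel in $H_k(R,\C)$ contributes to (8). On this kernel
$\zeta$ is nilpotent by Lemma 1(c). This proves the claim.

\smallskip
{\sl Step 3: conclusion.} Let $N$ be a composition factor of the
$\kk$-module $E_\infty$, and let $\mathfrak a\subset\kk$ be its
annihilator. For real $i$ the element $b_i$ is semisimple in $\g$, so it
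acts semisimply on the simple module $N$. By Step 2 it lies in
$\mathfrak a$. By Step 1 the ideal $\mathfrak a$ also contains all the
elements $\mu^\vee$.

Each of the elements $e_j,f_j$ ($j\in I_\bullet$) and $b_i$ ($i$ not real)
is an eigenvector of some ${\rm ad}\,\mu^\vee$ with nonzero eigenvalue. For
$e_j$ and $f_j$ take $\alpha_j^\vee$. If $i$ is joined to
$j\in I_\bullet$, take $\alpha_j^\vee$ again. Otherwise take
$\alpha_i^\vee-\alpha_{\tau i}^\vee$. So all these elements lie in
$\mathfrak a$. Hence $\kk/\mathfrak a$ is generated by the image of
$\ft^\theta$, and is abelian. Thus $\s$ acts trivially on every composition
factor of the finite dimensional module $E_\infty$. Since $\s$ is
semisimple, it acts trivially on $E_\infty$.\done

\sect{6. The cohomology ring at $q$ a root of unity}
Put $S=\C[\kk]$, with linear functions in degree $2$, and let
$r={\rm rank}\,\kk$. We use the following results of Kostant [22]. The ring
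of invariants $S^\s$ is a polynomial ring with generators of polynomial
degrees $m_1,\dots,m_r$, where
$$
\sum_{k=1}^r(2m_k-1)=\dim\kk . \eqno(9)
$$
We have $S\cong\mathcal H\otimes S^\s$ for a graded $\s$-submodule
$\mathcal H$ with $\mathcal H^\s=\C$. The invariants of positive degree
generate the ideal of the nilpotent cone $\Nil(\kk)$, which is the set of
elements of $\kk$ that are nilpotent in $\g$.

\state{Theorem 6.}{Suppose that $\ell\ge2h-1$, or that the pair is split
and $\ell\ge h-1$. Then $H^{\rm odd}(u^\imath,\C)=0$, and the map
$\C[\kk]\to H^*(u^\imath,\C)$ induces a $\kk$-equivariant isomorphism of
graded algebras
$$
\C[\Nil(\kk)]\cong H^{2\bullet}(u^\imath,\C).
$$}

\pf By (iii), the term $E_3^{a,p}$ of (7) is the homology of
$$
H^{a-2}\otimes\Lambda^{p+1}\kk^*\longrightarrow
H^a\otimes\Lambda^p\kk^*\longrightarrow
H^{a+2}\otimes\Lambda^{p-1}\kk^* . \eqno(10)
$$
Thus $\bigoplus_aE_3^{a,p}=\Tor_p^S(H,\C)$. For $k\ge3$ the differential
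$d_k$ maps $E_k^{a,p}$ to $E_k^{a+k,p-k+1}$. All these spaces are finite
dimensional, hence semisimple, $\s$-modules.

Put $H'=S\otimes_{S^\s}H^\s$, and let $\pi:H'\to H$ be the multiplication
map. Since $H'\cong\mathcal H\otimes H^\s$, the map $\pi$ is bijective on
invariants. So its kernel and cokernel have no nonzero invariants. Since
$S$ is free over $S^\s$, we have
$$
\Tor^S(H',\C)=\Tor^{S^\s}(H^\s,\C), \eqno(11)
$$
and $\s$ acts trivially on this space.

We prove by induction on the degree that $\pi$ is bijective. Suppose that
it is bijective in degrees less than $m$. By (10) and (11), $\s$ acts
trivially on $E_3^{a,p}$ whenever $a+2<m$.

Consider the terms $E_3^{m,0}$ and $E_3^{m-2,1}$. All differentials $d_k$
with $k\ge3$ vanish on them. The differentials which arrive at them start
in the positions $(m-k,k-1)$ and $(m-2-k,k)$, where $\s$ acts trivially. By
Theorem 5, $\s$ also acts trivially on the limit. Hence it acts trivially
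on $E_3^{m,0}$ and $E_3^{m-2,1}$.

The cokernel of $\pi$ in degree $m$ is a quotient of
$E_3^{m,0}=H^m/\kk^*H^{m-2}$. It is thus a trivial module without
invariants, so it is zero. Let $N$ be the kernel of $\pi$ in degree $m$.
Compare the Koszul complexes of $H'$ and $H$ which end in $H'^m$ and $H^m$.
The map between them is surjective, and its kernel is $N$, placed in the
last term. The long exact sequence contains
$$
E_3^{m-2,1}\longrightarrow N\longrightarrow\Tor_0^S(H',\C).
$$
Both outer terms are trivial $\s$-modules. So $N$ is trivial, and hence
zero. We have proved that
$$
H=S\otimes_{S^\s}H^\s . \eqno(12)
$$

By Theorem 4, $H$ is a finitely generated $S$-module supported on
$\Nil(\kk)$. By (12), $H^\s$ is then a finitely generated $S^\s$-module on
which the invariants of positive degree act nilpotently. So $H^\s$ is
finite dimensional. Let $t$ be its highest nonzero degree.

By (11) and (12), $E_3$ is the homology of a Koszul complex
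$H^\s\otimes\Lambda(y_1,\dots,y_r)$. Here $y_k$ corresponds to the $k$-th
generator of $S^\s$; it has $p=1$ and total degree $2m_k-1$. Take a nonzero
element $x\in H^\s$ of degree $t$. Then $x\otimes y_1\cdots y_r$ is a cycle
and is not a boundary. By (9) its total degree is $t+\dim\kk$.

This class survives to $E_\infty$. No differential leaves it, since $E_3$
is zero in higher total degrees. No differential arrives at it, since $E_3$
is zero for $p>r$. Therefore $X^{t+\dim\kk}\ne0$. Now (4) gives $t=0$. So
$H^\s=H^0=\C$, and (12) becomes $H=S/S^\s_+S=\C[\Nil(\kk)]$.\done

\state{Corollary.}{Under the assumptions of Theorem 6 the following hold.

{\rm(a)} The ring $H^*(u^\imath,\C)$ is a commutative domain of Krull
dimension $\dim\kk-r$, and the restriction map
$H^*(u,\C)\to H^*(u^\imath,\C)$ is surjective.

{\rm(b)} The Poincar\'e polynomial of $H^*(A,\C)$ is
$\prod_{k=1}^r(1+t^{2m_k-1})$, the same as that of the Lie algebra
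cohomology $H^*(\kk,\C)$.}

\pf The nilpotent cone is irreducible of dimension $\dim\kk-r$. By (i),
the surjection $\C[\g]\to\C[\kk]\to H$ factors through $H^*(u,\C)$. This
proves (a). The algebra $E_3=\Tor^S(\C[\Nil(\kk)],\C)$ is the exterior
algebra on $y_1,\dots,y_r$. These classes have $p=1$, so all later
differentials vanish on them. Thus $E_3=E_\infty$, which proves (b).\done

\sect{7. The case of the algebra $U'_q({\rm so}_n)$}
Let $\g={\rm sl}_n$, $n\ge3$, and let $\theta$ be the split involution.
Then $\kk={\rm so}_n$ and $h=n$. The algebra $U'_q({\rm so}_n)$ has
generators $I_{21},\dots,I_{n,n-1}$ and a Poincar\'e--Birkhoff--Witt basis
in their iterated $q$-commutators $I^+_{kl}$, $k>l$ [5, Theorem 2]. Up to
rescaling, the embedding of [2] (see [5, Theorem 3]) sends $I_{i+1,i}$ to
$B_i$. The leading terms of the $I^+_{kl}$ are root vectors, so Theorem
2(a) identifies $U'_q({\rm so}_n)$ with $A$.

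By [5, Theorem 4] the elements $C(I^+_{kl})$ are central, where $C$ is a
rescaled Chebyshev polynomial of degree $\ell$. They generate $Z^\imath$,
as we now check. A nonconstant polynomial in $B_i$ of degree less than
$\ell$ is not central, as its leading term shows. So $C(I_{i+1,i})$ is a
multiple of $z_i$. The algebra $Z^\imath$ is stable under the braid group
action on $A$ [6, \S1.9], and each $I^+_{kl}$ is conjugate under this action
to a generator, up to sign [23]. Hence all $C(I^+_{kl})$ lie in $Z^\imath$.
They generate a polynomial ring over which $A$ is free of rank
$\ell^{n(n-1)/2}$. The rank over $Z^\imath$ is the same, so the two
subalgebras coincide. Thus
$$
u'_q({\rm so}_n):=U'_q({\rm so}_n)\big/\bigl(C(I^+_{kl}),\ k>l\bigr)
$$
is the small $\imath$quantum group, and Theorem 6 takes the following form.

\state{Theorem 7.}{Let $q$ be a root of unity of odd order
$\ell\ge n-1$, where $n\ge3$. Then the algebra
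$\Ext^*_{u'_q({\rm so}_n)}(\C,\C)$ is commutative. It is generated by the
entries of a skew-symmetric $n\times n$ matrix $x$, all of degree $2$. Its
defining relations are the vanishing of the nonleading coefficients of the
characteristic polynomial of $x$ and, for even $n$, the vanishing of the
Pfaffian of $x$.}

For odd $\ell$ the inequality $\ell\ge n-1$ holds exactly when $\ell$
exceeds the Coxeter number of ${\rm so}_n$. In this range the finite
dimensional quotients of the two deformations $U'_q({\rm so}_n)$ and
$U_q({\rm so}_n)$ therefore have the same cohomology ring, by Theorem 7
and [10]. Theorem 4 needs no lower bound on $\ell$. It applies to every
irreducible representation of $U'_q({\rm so}_n)$ at a root of unity of odd
order, including the degenerate ones of [5].

\sect{References}
\small
\begin{list}{}{\leftmargin 2.4em \labelwidth 2em \itemsep 0pt}
\item[{[1]}] A. M. Gavrilik, A. U. Klimyk, $q$-Deformed orthogonal and
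pseudo-orthogonal algebras and their representations, Lett. Math. Phys. 21
(1991), 215--220.
\item[{[2]}] M. Noumi, Macdonald's symmetric polynomials as zonal spherical
functions on some quantum homogeneous spaces, Adv. Math. 123 (1996), 16--77.
\item[{[3]}] G. Letzter, Symmetric pairs for quantized enveloping algebras,
J. Algebra 220 (1999), 729--767.
\item[{[4]}] S. Kolb, Quantum symmetric Kac--Moody pairs, Adv. Math. 267
(2014), 395--469.
\item[{[5]}] N. Z. Iorgov, A. U. Klimyk, The nonstandard deformation
$U'_q({\rm so}_n)$ for $q$ a root of unity, arXiv:math/0007105.
\item[{[6]}] J. Song, W. Zhang, Representations of quantum symmetric pairs
at roots of unity, arXiv:2601.19670.
\item[{[7]}] C. De Concini, V. G. Kac, Representations of quantum groups at
roots of 1, Progr. Math. 92 (1990), 471--506.
\item[{[8]}] C. De Concini, V. G. Kac, C. Procesi, Quantum coadjoint action,
J. Amer. Math. Soc. 5 (1992), 151--189.
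\item[{[9]}] C. De Concini, C. Procesi, Quantum groups, Lecture Notes in
Math. 1565 (1993), 31--140.
\item[{[10]}] V. Ginzburg, S. Kumar, Cohomology of quantum groups at roots
of unity, Duke Math. J. 69 (1993), 179--198.
\item[{[11]}] E. M. Friedlander, B. J. Parshall, Cohomology of Lie algebras
and algebraic groups, Amer. J. Math. 108 (1986), 235--253.
\item[{[12]}] H. H. Andersen, J. C. Jantzen, Cohomology of induced
representations for algebraic groups, Math. Ann. 269 (1984), 487--525.
\item[{[13]}] C. P. Bendel, D. K. Nakano, B. J. Parshall, C. Pillen,
Cohomology for quantum groups via the geometry of the nullcone, Mem. Amer.
Math. Soc. 229 (2014), no. 1077.
\item[{[14]}] S. Arkhipov, R. Bezrukavnikov, V. Ginzburg, Quantum groups,
the loop Grassmannian, and the Springer resolution, J. Amer. Math. Soc. 17
(2004), 595--678.
\item[{[15]}] T. H. Gulliksen, A change of ring theorem with applications to
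Poincar\'e series and intersection multiplicity, Math. Scand. 34 (1974),
167--183.
\item[{[16]}] L. L. Avramov, L.-C. Sun, Cohomology operators defined by a
deformation, J. Algebra 204 (1998), 684--710.
\item[{[17]}] C. Negron, J. Pevtsova, Support for integrable Hopf algebras
via noncommutative hypersurfaces, Int. Math. Res. Not. (2023), 1882--1958.
\item[{[18]}] J. Song, Quantum duality principle and quantum symmetric
pairs, Math. Z. 308 (2024).
\item[{[19]}] M. Lu, R. Yang, W. Zhang, PBW bases for $\imath$quantum
groups, preprint.
\item[{[20]}] M. S. K\'eb\'e, Sur la classification des
$\mathcal O$-alg\`ebres quantiques, J. Algebra 212 (1999), 626--659.
\item[{[21]}] T. H. Koornwinder, Askey--Wilson polynomials as zonal
spherical functions on the $SU(2)$ quantum group, SIAM J. Math. Anal. 24
(1993), 795--813.
\item[{[22]}] B. Kostant, Lie group representations on polynomial rings,
Amer. J. Math. 85 (1963), 327--404.
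\item[{[23]}] A. I. Molev, E. Ragoucy, Symmetries and invariants of twisted
quantum algebras and associated Poisson algebras, arXiv:math/0701902.
\end{list}

\end{document}
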